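\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib,algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\hinge}{\mathrm{hinge}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hw}{\hat{w}}
\newcommand{\hmu}{\hat{\mu}}

\title{Differentially Private Winnow with a Nearly Optimal Mistake Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study differentially private (DP) online learning of halfspaces with
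$\ell_1$-margin $\rho$ over $d$ attributes. Without privacy, the Winnow algorithm
makes $O(\log d/\rho^2)$ mistakes. The best known efficient $(\eps,\delta)$-DP
learner makes $\tO(1/(\rho^6\eps^4))$ mistakes on an oblivious stream
\citep{BF26}. We give an efficient learner that makes $\tO(1/(\rho^2\eps))$
mistakes, which is optimal up to polylogarithmic factors. The bound extends to
non-separable streams, and the same algorithm has regret $\tO(\sqrt{T/\eps})$ for
Lipschitz generalized linear losses over the $\ell_1$ ball. Our main tool is a
damped form of multiplicative weights whose regret bound controls the movement
of the weights at all dyadic time scales. It lets us release the whole sequence
of hypotheses with about as many private samples as one hypothesis requires.
\end{abstract}

\section{Introduction}

Differential privacy (DP) \citep{DMNS06} limits how much the output of a
computation can reveal about one record. The requirement is especially demanding
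for an online learner. It publishes a new model in every round, and an early
record may influence all the models that follow.

We consider one of the oldest problems in online learning. In round $t\in[T]$ the
learner publishes $h_t\in\R^d$ and then receives an example
$(x_t,y_t)\in[-1,1]^d\times\{\pm1\}$. It makes a \emph{mistake} if
$y_t\ip{h_t}{x_t}\le0$. The stream has \emph{margin $\rho$} if some $v$ with
$\|v\|_1\le1$ satisfies $y_t\ip{v}{x_t}\ge\rho$ for all $t$. On such a stream,
the Winnow algorithm \citep{Lit88}, in its normalized form, makes
$O(\log d/\rho^2)$ mistakes. The logarithmic dependence on $d$ is the reason to
use Winnow: the learner can work with a huge number of attributes, most of them
irrelevant. In the private version of the problem, the entire sequence
$(h_1,\dots,h_T)$ must be DP.

\paragraph{Private Winnow.}
\citet{BF26} gave the first efficient private learner for this problem whose
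mistake bound is polylogarithmic in $d$ and $T$. On an oblivious stream, that is,
one fixed in advance, it makes
\[
\tO\left(\frac{\log^3d\cdot\log^{5/2}T\cdot\log^2(1/\delta)}{\rho^6\eps^4}\right)
\]
mistakes. One can do better with exponential time. By random sampling, a stream
with margin $\rho$ is classified correctly by a majority of $O(\log T/\rho^2)$
signed attributes. Running the realizable experts algorithm of \citet{AFKT23} on
all such majorities gives $\tO(1/(\rho^3\eps))$ mistakes. Neither bound matches
the $1/\rho^2$ of Winnow, which leaves open whether privacy changes the exponent
of the margin.

\paragraph{Private Online Learning.}
The question is not answered by general results. Every class of finite
Littlestone dimension is privately learnable online \citep{GL21,Lyu25}, but the
bounds in these works are super-linear in that dimension and the learners are not
efficient. Methods based on private gradient sums \citep{ST13,AS17} pay a
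polynomial in $d$. For prediction from experts, \citet{AFK26} recently obtained
the nearly optimal regret $\tO(\sqrt T+1/\eps)$, and \citet{LY26} obtained
small-loss bounds. These results follow one expert per round and assume that the
experts' losses are fixed in advance. Winnow has to publish an accurate
\emph{vote} of the experts, and the losses it assigns to them depend on where
that vote errs, even when the stream is oblivious.

\subsection{Our Contributions}

We show that privacy does not change the exponent of the margin. Throughout,
$\tO$ hides factors polylogarithmic in $d$, $T$, $1/\delta$ and the inverses of
the margin, accuracy and failure parameters.

\begin{theorem}[Informal version of Corollary~\ref{cor:winnow} and
Theorem~\ref{thm:lower}]
There is a polynomial-time $(\eps,\delta)$-DP online learner that, with high
probability, makes $\tO(1/(\rho^2\eps))$ mistakes on any oblivious stream with
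margin $\rho$. For $d\ge\rho^{-5}$ and $\delta\le\eps/10$, every
$(\eps,\delta)$-DP learner makes $\Omega(\min\{T,\log d/(\rho^2\eps)\})$ expected
mistakes on some such stream.
\end{theorem}

The upper bound is the new part; the lower bound uses standard arguments.
Table~\ref{tab:comparison} compares our results with earlier ones.

\begin{table}[t]
\centering
\caption{Mistake bounds on oblivious streams with margin $\rho$, omitting
polylogarithmic factors. The second row applies a private experts algorithm to
all small majorities of signed attributes.}
\label{tab:comparison}
\begin{tabular}{lccc}
\toprule
\textbf{Algorithm} & \textbf{$(\eps,\delta)$-DP} & \textbf{Pure $\eps$-DP} & \textbf{Time}\\
\midrule
\citet{BF26} & $\rho^{-6}\eps^{-4}$ & --- & polynomial\\
Via \citet{AFKT23} & $\rho^{-3}\eps^{-1}$ & $\rho^{-4}\eps^{-1}$ & $d^{O(\log T/\rho^2)}$\\
This paper (Corollary~\ref{cor:winnow}) & $\rho^{-2}\eps^{-1}$ & $\rho^{-3}\eps^{-1}$ & polynomial\\
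\midrule
Lower bound (Theorem~\ref{thm:lower}) & $\rho^{-2}\eps^{-1}$ & $\rho^{-2}\eps^{-1}$ & any\\
\bottomrule
\end{tabular}
\end{table}

The mistake bound follows from a more general guarantee. Suppose that after
seeing $x_t$, the learner is told a coefficient $c_t\in[-1,1]$, which may depend
on its own prediction $\ip{h_t}{x_t}$.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For every $\alpha\in(0,1]$ there is a polynomial-time $(\eps,\delta)$-DP learner
such that, with high probability, every $v$ with $\|v\|_1\le1$ satisfies
\[
\sum_{t}c_t\ip{v-h_t}{x_t}\le3\alpha\sum_t|c_t|+\tO\left(\frac1{\alpha\eps}\right).
\]
\end{theorem}

Different choices of $c_t$ give two further results. On a non-separable stream,
the number of mistakes is at most $1+\gamma$ times the best hinge loss, plus
$\tO(1/(\gamma\rho^2\eps))$. For convex Lipschitz losses of the prediction, the
regret is $\tO(\sqrt{T/\eps})$. This is the rate that \citet{BGM21} obtained for
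i.i.d.\ data, now for an arbitrary oblivious stream.

\subsection{Technical Overview}

This subsection is informal and ignores logarithmic factors.

\paragraph{Winnow with Hidden Weights.}
Winnow keeps a distribution $w$ over the attributes. After a mistake it
multiplies $w(j)$ by $e^{\eta y_tx_t(j)}$ and normalizes. With a small learning
rate $\eta$ it makes about $1/(\eta\rho)$ mistakes. The vector $w$ cannot be
published, but one sample from it is $O(\eta)$-DP, and $\rho^{-2}$ samples
estimate all the values $\ip{w}{x_t}$ to within a fraction of $\rho$. So one can
keep $w$ hidden, publish an estimate, and refresh the estimate whenever a private
counter reports a batch of $\rho/\eta$ new mistakes.

It matters that mistakes are measured against the \emph{published} estimate.
Conditioned on the transcript, changing one example then changes just one update.
This scheme of a hidden state, a public proxy and a private trigger is used by
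\citet{BF26}, building on \citet{AFKT23}, and by \citet{CDG26} for online
clustering. We use it too.

There are $\rho^{-2}$ batches, so sampling afresh after each one takes
$\rho^{-4}$ samples. Advanced composition then requires $\eta\approx\eps\rho^2$,
and we get $\rho^{-3}/\eps$ mistakes. To reach $\rho^{-2}/\eps$ we need
$\eta\approx\eps\rho$, which allows only $\rho^{-2}$ samples \emph{in total}.

\paragraph{Sketching Differences.}
Let $w_k$ be the weights after $k$ batches. As in the binary tree mechanism
\citep{DNPR10,CSS11}, we write $w_k-w_0$ as a sum of logarithmically many
differences over dyadic intervals, and we sketch each difference once. A
difference with $\ell_1$ norm $\nu$ needs only $(\nu/\rho)^2$ samples. Matching
the effort to the size of a difference is the principle behind multilevel Monte
Carlo \citep{Gil08} and difference estimators \citep{WZ21}. We design the sketch
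so that each sample costs $O(\eta)$ in privacy for an example that precedes the
interval. An example inside the interval pays more, about $\eta/\nu$ per sample,
but it lies in few intervals. It therefore suffices to have $\sum\nu^2=\tO(1)$
over all the intervals.

\paragraph{Damping.}
The usual analysis of Winnow does not give this. It allows the weights to move by
$\rho$ per batch, and so by a constant in each of $1/\rho$ consecutive intervals.
We therefore change the update: whenever a dyadic interval ends, we undo a small
fraction of the change made to the log-weights during that interval. This
resembles recursive regularization \citep{AZ18}. Since the log-partition function
is convex, each such step improves the potential by about $\nu^2$. The result is
a regret bound with the extra term $-\sum\nu^2$ (Lemma~\ref{lem:damping}).

We restart when a private estimate of $\sum\nu^2$ exceeds a fixed budget. By then
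the extra term has paid for the restart. The idea that a lead over the comparator
can pay for further samples also appears, in a different form, in \citet{AFK26}.

\section{Preliminaries}

We write $\Delta_d$ for the probability simplex in $\R^d$, $e_j$ for the $j$th
unit vector, and $(a)_+=\max\{a,0\}$. The Laplace distribution $\Lap(b)$ has
density proportional to $e^{-|y|/b}$, so $\Pr[|\Lap(b)|>\lambda b]=e^{-\lambda}$.
We assume $d\ge2$, $\eps\in(0,1]$ and $\delta\in[0,1/2]$. Running times count
arithmetic operations on real numbers and random draws.

\subsection{Online Learning with Linear Feedback}

A \emph{record} is a pair $(x,f)$ with $x\in[-1,1]^d$ and $f:\R\to[-1,1]$. In
round $t$ the learner outputs $h_t\in\R^d$ and then receives a record
$(x_t,f_t)$. The \emph{coefficient} of the round is $c_t:=f_t(\ip{h_t}{x_t})$.

\begin{definition}
A run has \emph{$(a,B)$-regret} against a set $V\subseteq\R^d$ if
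\[
\sum_{t\in[T]}c_t\ip{v-h_t}{x_t}\le a\sum_{t\in[T]}|c_t|+B\qquad\text{for all }v\in V.
\]
\end{definition}

Our utility statements assume that the records are fixed in advance. The
coefficients still depend on the learner's randomness.

\subsection{DP and the Sparse Vector Technique}

We prove privacy against adaptively chosen inputs, in the sense of
\citet{JRSS23}.

\begin{definition}[DP]
An adversary chooses the record of round $t$ after seeing $h_1,\dots,h_t$. In one
round $t^*$ of its choice it submits two records, numbered $0$ and $1$, and the
learner receives record $b$. Let $P_b$ be the law of $(h_1,\dots,h_T)$. The
learner is \emph{$(\eps,\delta)$-DP} if
$P_0(S)\le e^\eps P_1(S)+\delta$ for every adversary and every event $S$. The
case $\delta=0$ is \emph{pure DP}.
\end{definition}

This includes the usual definition for two fixed streams that differ in one
record. Our lower bound needs only that weaker notion.

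A \emph{timer} with threshold $\tau$ draws $N_0\sim\Lap(4/\eps)$ and reads numbers
$a_1,a_2,\dots$. It stops at the first $i$ with $a_i+N_i\ge\tau+N_0$, where the
$N_i\sim\Lap(8/\eps)$ are independent. This is the AboveThreshold mechanism.

\begin{lemma}[{\citealp[Theorem 3.23]{DR14}}]\label{lem:timer}
If every $a_i$ is changed by at most $1$, then the probability that the timer
stops at a given step changes by a factor of at most $e^{\eps/2}$. The same holds
for the probability that it has not stopped by a given step.
\end{lemma}

\begin{lemma}[\citealp{BS16}]\label{lem:zcdp}
If densities $p,q$ satisfy $|\ln(p/q)|\le\eps_0$ everywhere, then
$\E_p[(p/q)^\lambda]\le\exp(\lambda(1+\lambda)\eps_0^2/2)$ for all $\lambda>0$.
\end{lemma}

\subsection{Dyadic Intervals}

A \emph{dyadic interval of level $\ell$} is a set of integers $(a,a+2^\ell]$ with
$a\ge0$ and $2^\ell\mid a$. For $k\ge1$, let $2^{\ell(k)}$ be the largest power of
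two dividing $k$, and put
\[
k^-:=k-2^{\ell(k)},\qquad I_k:=(k^-,k].
\]
The \emph{chain} of $k$ is the sequence $0=k_0<k_1<\dots<k_p=k$ with
$k_{r-1}=k_r^-$. The intervals $I_{k_1},\dots,I_{k_p}$ are the maximal dyadic
subintervals of $[k]$. They partition $[k]$, and their levels strictly decrease.
If $k<2^L$, then $p\le L$ and all the levels are at most $L-1$. Also, each integer
lies in at most $L$ of the intervals $I_1,\dots,I_{2^L-1}$, one per level.

\section{Private Multiplicative Weights with Damping}\label{sec:main}

Our main result is the following.

\begin{theorem}[DP Learning with Linear Feedback]\label{thm:main}
Let $\alpha\in(0,1]$ and $\beta\in(0,1)$. There is an $(\eps,\delta)$-DP learner
that, on any fixed stream of $T$ records, has $(3\alpha,B)$-regret against the
unit $\ell_1$ ball with probability at least $1-\beta$. With
$L=O(\log(2+(\log d)/\alpha))$ and $\Lambda=O(\log(2T/\beta))$, we have
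\begin{itemize}
\item $B=O\Big(\dfrac{L^{3/2}\Lambda\log^{3/2}d\cdot\sqrt{\log(1/\delta)}}{\alpha\eps}\Big)$ if $\delta>0$;
\item $B=O\Big(\dfrac{L^3\Lambda\log^2d}{\alpha^2\eps}\Big)$ if $\delta=0$.
\end{itemize}
The learner uses $O(d)+\tO(\alpha^{-2})$ time per round and $O(dL)$ space.
\end{theorem}

It suffices to compete with the simplex. Indeed, replace each $x$ by
$(x,-x)\in[-1,1]^{2d}$ and each output $(h^+,h^-)$ by $h^+-h^-$. Predictions are
unchanged, and every $v$ with $\|v\|_1\le1$ equals $v^+-v^-$ for some
$(v^+,v^-)\in\Delta_{2d}$. From now on we write $d$ for the doubled dimension and
take $v\in\Delta_d$.

\subsection{From Damping to Bounded Movement}

We begin with a deterministic statement. Let
$\Psi(\theta):=\ln\sum_je^{\theta(j)}$, and let $w(\theta)\in\Delta_d$ have
entries $e^{\theta(j)-\Psi(\theta)}$. Fix an integer $L\ge1$ and put
$s:=1-1/(2L)$, so that $s^L\ge1/2$. Given gain vectors $g_1,g_2,\ldots\in\R^d$,
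write $g_I:=\sum_{i\in I}g_i$ and define
\begin{equation}\label{eq:update}
\theta_0:=0,\qquad
\theta_k:=\theta_{k^-}+s^{\ell(k)+1}g_{I_k},\qquad
w_k:=w(\theta_k),\qquad
\nu_k:=\|w_k-w_{k^-}\|_1.
\end{equation}
With $s=1$ this would be the usual multiplicative weights update.

\begin{lemma}[Regret with a Movement Term]\label{lem:damping}
For all $k<2^L$, all $g_1,\dots,g_k$ and all $v\in\Delta_d$,
\[
\sum_{i=1}^k\ip{v-w_{i-1}}{g_i}\le2\ln d+\frac12\sum_{i=1}^k\|g_i\|_\infty^2-\frac1{4L}\sum_{i=1}^k\nu_i^2.
\]
\end{lemma}

\begin{proof}
Let $\Phi(\theta):=\KL(v\,\|\,w(\theta))$. Then $\Phi\ge0$, $\Phi(0)\le\ln d$, and
$\Phi(\theta)$ equals $\Psi(\theta)-\ip v\theta$ up to an additive constant. By
Hoeffding's lemma,
\begin{equation}\label{eq:step}
\Phi(\theta+g)-\Phi(\theta)\le\ip{w(\theta)-v}{g}+\tfrac12\|g\|_\infty^2.
\end{equation}
Next let $\bar\theta=(1-s)\theta+s\theta'$. Apply the identity
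$\Psi(\vartheta)=\Psi(\bar\theta)+\ip{w(\bar\theta)}{\vartheta-\bar\theta}+\KL(w(\bar\theta)\,\|\,w(\vartheta))$
with $\vartheta=\theta$ and $\vartheta=\theta'$, and average. This gives
\[
(1-s)\Phi(\theta)+s\Phi(\theta')-\Phi(\bar\theta)
=(1-s)\KL(w(\bar\theta)\,\|\,w(\theta))+s\,\KL(w(\bar\theta)\,\|\,w(\theta')).
\]
Drop the last term and apply Pinsker's inequality to get
\begin{equation}\label{eq:shrink}
\Phi(\bar\theta)-\Phi(\theta)\le s\big(\Phi(\theta')-\Phi(\theta)\big)-\tfrac1{4L}\|w(\bar\theta)-w(\theta)\|_1^2.
\end{equation}

For a dyadic interval $I=(a,a+2^\ell]\subseteq[k]$, define
\[
\theta_I:=\theta_a+s^{\ell+1}g_I,\qquad
D(I):=\frac{\Phi(\theta_I)-\Phi(\theta_a)}{s^{\ell+1}},\qquad
\nu(I):=\|w(\theta_I)-w_a\|_1.
\]
Note that $\theta_{I_i}=\theta_i$ and $\nu(I_i)=\nu_i$.

If $I=\{i\}$, then $\theta_I=(1-s)\theta_{i-1}+s(\theta_{i-1}+g_i)$. By
\eqref{eq:shrink}, \eqref{eq:step} and $s\le1$,
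\begin{equation}\label{eq:leaf}
D(I)\le\ip{w_{i-1}-v}{g_i}+\tfrac12\|g_i\|_\infty^2-\tfrac1{4L}\nu(I)^2.
\end{equation}
If $\ell\ge1$, let $I',I''$ be the left and right halves of $I$, and let
$b=a+2^{\ell-1}$. Since $2^\ell\mid a$, we have $I'=I_b$, so $\theta_{I'}=\theta_b$.
Hence $\theta_{I''}=\theta_a+s^\ell g_I$, and therefore
\[
\theta_I=(1-s)\theta_a+s\theta_{I''},\qquad
\Phi(\theta_{I''})-\Phi(\theta_a)=s^\ell\big(D(I')+D(I'')\big).
\]
Now \eqref{eq:shrink} gives
\begin{equation}\label{eq:node}
D(I)\le D(I')+D(I'')-\tfrac1{4L}\nu(I)^2.
\end{equation}

Let $k_0,\dots,k_p$ be the chain of $k$. Expand each $D(I_{k_r})$ using
\eqref{eq:node} and \eqref{eq:leaf}. Every dyadic subinterval of $[k]$ occurs
once, and these include $I_1,\dots,I_k$. Thus
\[
\sum_{r=1}^pD(I_{k_r})\le\sum_{i=1}^k\Big(\ip{w_{i-1}-v}{g_i}+\tfrac12\|g_i\|_\infty^2-\tfrac1{4L}\nu_i^2\Big).
\]
The left side equals $\sum_r\lambda_r(\Phi(\theta_{k_r})-\Phi(\theta_{k_{r-1}}))$
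with $\lambda_r=s^{-\ell(k_r)-1}$. These weights decrease with $r$, and
$\lambda_1\le s^{-L}\le2$. Summing by parts and using $\Phi\ge0$, the left side is
at least $-\lambda_1\Phi(0)\ge-2\ln d$.
\end{proof}

\subsection{From Bounded Movement to Private Hypotheses}

Let $L$ be the least positive integer with $2^L>1+256L\ln d/\alpha^2$, and set
\begin{equation}\label{eq:params}
Q:=256L\ln d,\qquad
\Lambda:=\ln\frac{5T^2}{\beta},\qquad
m:=\frac{8L^2\Lambda}{\alpha^2},\qquad
\tau:=\frac\alpha\eta.
\end{equation}
We choose the learning rate $\eta$ in Appendix~\ref{app:together}. Until then we
assume only that
\begin{equation}\label{eq:eta}
\eta\le\alpha/100\qquad\text{and}\qquad\tau\ge24\Lambda/\eps.
\end{equation}

We sketch a difference of two distributions as follows.

\begin{definition}[Difference Sketch]\label{def:sketch}
Let $a,b\in\Delta_d$ have full support, and let $\kappa\in[\alpha,2]$. Put
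$\mu=b-a$ and $\nu=\|\mu\|_1$. For $(j,\sigma)\in[d]\times\{\pm1\}$, let
\[
u(j,\sigma):=(\sigma\mu(j))_++\varphi\,b(j),\qquad\text{where }
\varphi:=\max\{\kappa-\nu/2,\ \nu/2\}.
\]
Let $q$ be the distribution proportional to $u$. The procedure
$\mathsf{Sketch}(a,b,\kappa)$ draws $n=\lceil m\kappa^2\rceil$ independent samples
$(j_r,\sigma_r)\sim q$ and returns $\hmu:=\frac{2\kappa}n\sum_r\sigma_re_{j_r}$.
\end{definition}

The term $\varphi\,b(j)$ is the same for both signs, so it cancels in
expectation. Its purpose is to keep $q$ multiplicatively stable.

\begin{lemma}[Accuracy]\label{lem:accuracy}
If $\nu\le\kappa$, then for every fixed $x\in[-1,1]^d$ we have
$|\ip{\hmu-\mu}x|\le\alpha/L$ with probability at least $1-2e^{-\Lambda}$.
\end{lemma}

\begin{proof}
Here $\varphi=\kappa-\nu/2$, so $u$ has total mass $\nu+2\varphi=2\kappa$. Also
$u(j,1)-u(j,-1)=\mu(j)$. Hence $\ip\hmu x$ is an average of $n$ independent terms
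in $[-2\kappa,2\kappa]$, each with mean $\ip\mu x$. By Hoeffding's inequality, the
failure probability is at most $2\exp(-n\alpha^2/(8\kappa^2L^2))\le2e^{-\Lambda}$.
\end{proof}

Algorithm~\ref{alg:main} divides the stream into \emph{phases}, and each phase
into \emph{batches}. It halts after round $T$. Since every $\kappa_i\ge\alpha$,
the test on line~\ref{line:budget} ensures that a phase has at most
\begin{equation}\label{eq:K}
K:=1+Q/\alpha^2<2^L
\end{equation}
batches, on every execution.

\begin{algorithm}[t]
\caption{Private Damped Multiplicative Weights}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE Records $(x_1,f_1),\dots,(x_T,f_T)$; parameters as in \eqref{eq:params}
\STATE Start a phase: $\theta_0\gets0$ and $w_0,\hw_0\gets(1/d,\dots,1/d)$\label{line:start}
\FOR{$k=1,2,\dots$}
\STATE Start a new timer with threshold $\tau$; set $g_k\gets0$ and $A_k\gets0$
\REPEAT
\STATE In the next round $t$, output $h_t=\hw_{k-1}$ and receive $(x_t,f_t)$
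\STATE $c_t\gets f_t(\ip{h_t}{x_t})$;\quad $g_k\gets g_k+\eta c_tx_t$;\quad $A_k\gets A_k+|c_t|$
\STATE Feed $A_k$ to the timer
\UNTIL{the timer stops}
\STATE Compute $\theta_k,w_k,\nu_k$ by \eqref{eq:update}
\STATE $\omega_k\gets\ln(\nu_k+\alpha)+Y_k$, where $Y_k\sim\Lap((\ln2)/\Lambda)$
\STATE $\kappa_k\gets$ the point of $[\alpha,2]$ closest to $2e^{\omega_k}$
\STATE \textbf{if} $\kappa_1^2+\dots+\kappa_k^2>Q$ \textbf{then} end the phase and go to line~\ref{line:start}\label{line:budget}
\STATE $\hw_k\gets\hw_{k^-}+\mathsf{Sketch}(w_{k^-},w_k,\kappa_k)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Regret Guarantee]\label{lem:utility}
Assume \eqref{eq:eta}. On any fixed stream, with probability at least $1-\beta$,
Algorithm~\ref{alg:main} has $(3\alpha,\,2\ln d/\eta)$-regret against $\Delta_d$.
\end{lemma}

\begin{proof}
There are at most $T$ batches in total. Consider three events:
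\begin{enumerate}
\item[(i)] each of the at most $2T$ Laplace variables used by the timers has
magnitude at most $\Lambda$ times its scale;
\item[(ii)] every $|Y_k|$ is at most $\ln2$;
\item[(iii)] every sketch computed with $\nu_k\le\kappa_k$ has error at most
$\alpha/L$ on each of $x_1,\dots,x_T$.
\end{enumerate}
Each sketch uses fresh samples, and $x_1,\dots,x_T$ are fixed. So
Lemma~\ref{lem:accuracy} applies conditionally on the past. By a union bound, the
three events hold except with probability $(3T+2T^2)e^{-\Lambda}\le\beta$. Assume
that they hold.

By (i), the timer's noise in each comparison is at most $12\Lambda/\eps\le\tau/2$.
Thus every batch has $A_k\le3\tau/2+1\le2\tau$, and every batch ended by its timer
has $A_k\ge\tau/2$. Since $\|g_k\|_\infty\le\eta A_k$ and $\eta\tau=\alpha$,
\begin{equation}\label{eq:batch}
\tfrac12\|g_k\|_\infty^2\le\alpha\eta A_k\ \text{ for every batch},\qquad
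\alpha^2\le2\alpha\eta A_k\ \text{ for every ended batch}.
\end{equation}
By (ii) and $\nu_k\le2$, we have $\nu_k\le\kappa_k\le4(\nu_k+\alpha)$. So (iii)
covers every sketch. The vector $\hw_k-w_k$ is the sum of the errors of at most
$L$ sketches, those on the chain of $k$. Hence $|\ip{\hw_k-w_k}{x_t}|\le\alpha$
for all $k$ and $t$.

Fix $v\in\Delta_d$ and a phase with $k$ batches. Let $A=\sum_{i\le k}A_i$, and let
$R$ be the sum of $c_t\ip{v-h_t}{x_t}$ over the phase. If the stream ends during
the last batch, we define $\nu_k$ by \eqref{eq:update} from the partial sum $g_k$.
Replacing $\hw_{i-1}$ by $w_{i-1}$ in each batch $i$ changes $R$ by at most
$\alpha A$. Then Lemma~\ref{lem:damping} and \eqref{eq:batch} give
\begin{equation}\label{eq:phase}
R\le\alpha A+\frac1\eta\sum_{i\le k}\ip{v-w_{i-1}}{g_i}
\le2\alpha A+\frac1\eta\Big(2\ln d-\frac1{4L}\sum_{i\le k}\nu_i^2\Big).
\end{equation}
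For the last phase, we conclude that $R\le2\alpha A+2\ln d/\eta$. Every other
phase ends on line~\ref{line:budget}, so by \eqref{eq:batch},
\[
Q<\sum_{i\le k}\kappa_i^2\le32\sum_{i\le k}\nu_i^2+32k\alpha^2\le32\sum_{i\le k}\nu_i^2+64\alpha\eta A.
\]
As $Q=256L\ln d$, this says that
$\frac1{4L}\sum_i\nu_i^2\ge2\ln d-\alpha\eta A/(2L)$. Then \eqref{eq:phase} gives
$R\le3\alpha A$. Summing over the phases proves the lemma.
\end{proof}

Appendix~\ref{app:privacy} proves privacy, bounds the running time and completes
the proof of Theorem~\ref{thm:main}.

\section{From Linear Feedback to DP Winnow}

For a labeled stream, define the hinge loss at margin $\rho$ by
$\hinge_\rho(v):=\sum_t(1-y_t\ip v{x_t}/\rho)_+$. A stream has margin $\rho$
exactly when $\hinge_\rho(v)=0$ for some $\|v\|_1\le1$.

\begin{corollary}[DP Winnow]\label{cor:winnow}
Let $\rho,\gamma\in(0,1]$ and $\beta\in(0,1)$. There is a polynomial-time
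$(\eps,\delta)$-DP learner that, on any fixed stream, with probability at least
$1-\beta$, makes at most
\[
(1+\gamma)\min_{\|v\|_1\le1}\hinge_\rho(v)+M_0
\]
mistakes. With $L=O(\log(2+(\log d)/(\gamma\rho)))$ and
$\Lambda=O(\log(2T/\beta))$, we have
\begin{itemize}
\item $M_0=O\Big(\dfrac{L^{3/2}\Lambda\log^{3/2}d\cdot\sqrt{\log(1/\delta)}}{\gamma\rho^2\eps}\Big)$ if $\delta>0$;
\item $M_0=O\Big(\dfrac{L^3\Lambda\log^2d}{\gamma^2\rho^3\eps}\Big)$ if $\delta=0$.
\end{itemize}
In particular, taking $\gamma=1$ and $\delta>0$, a stream with margin $\rho$
causes $\tO(1/(\rho^2\eps))$ mistakes.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\alpha=\gamma\rho/6$ and
$f_t(z)=y_t\mathbf 1[y_tz\le0]$. Each record depends on one example only, so the
learner is DP. The number of mistakes is $M=\sum_t|c_t|$. In a round with a
mistake,
\[
c_t\ip{v-h_t}{x_t}\ge y_t\ip v{x_t}\ge\rho-\rho\,(1-y_t\ip v{x_t}/\rho)_+,
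\]
and in all other rounds $c_t=0$. Hence
$\rho M-\rho\,\hinge_\rho(v)\le\gamma\rho M/2+B$. Rearranging gives
$M\le(1+\gamma)\hinge_\rho(v)+2B/\rho$.
\end{proof}

The next theorem, proved in Appendix~\ref{app:lower}, shows that the bound for
$\delta>0$ is tight up to polylogarithmic factors. It applies even to learners
that output arbitrary classifiers.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $\rho\in(0,1/2]$, $d\ge\rho^{-5}$ and $\delta\le\eps/10$. For every
$(\eps,\delta)$-DP learner there is a fixed stream in $\{\pm1\}^d\times\{\pm1\}$
with margin $\rho$ on which it makes $\Omega(\min\{T,\log d/(\rho^2\eps)\})$
mistakes in expectation.
\end{theorem}

Finally, we consider losses such as the logistic, absolute and hinge losses. Here
the record of round $t$ consists of $x_t$ and a function $\loss_t:\R\to\R$.

\begin{corollary}[Generalized Linear Losses]\label{cor:glm}
Let $\delta>0$ and $T\ge1/\eps$. There is a polynomial-time $(\eps,\delta)$-DP
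learner such that, for any fixed stream with convex $1$-Lipschitz losses, with
probability at least $1-\beta$,
\[
\sum_t\loss_t(\ip{h_t}{x_t})-\min_{\|v\|_1\le1}\sum_t\loss_t(\ip v{x_t})\le\tO\big(\sqrt{T/\eps}\big).
\]
\end{corollary}

\begin{proof}
Let $-f_t(z)$ be a subgradient of $\loss_t$ at $z$. By convexity,
$\loss_t(\ip{h_t}{x_t})-\loss_t(\ip v{x_t})\le c_t\ip{v-h_t}{x_t}$. So
Theorem~\ref{thm:main} bounds the regret by $3\alpha T+\tO(1/(\alpha\eps))$. Take
$\alpha=(\eps T)^{-1/2}$.
\end{proof}

The vectors $h_t$ need not lie in the unit $\ell_1$ ball. The rate is nearly
optimal even among unconstrained learners, when $\eps T\ge4$,
$d\ge(\eps T)^{5/2}$ and $\delta\le\eps/10$. To see this, apply
Theorem~\ref{thm:lower} with $\rho=(\eps T)^{-1/2}$ and
$\loss_t(z)=(\rho-y_tz)_+$. The comparator has zero loss, while the learner pays
at least $\rho$ for each of its $\Omega(T)$ expected mistakes.

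\section{Conclusion and Open Questions}

We determined, up to polylogarithmic factors, the number of mistakes needed to
learn halfspaces with an $\ell_1$-margin online under approximate DP, and we
attained it efficiently. The following questions remain.
\begin{itemize}
\item \textbf{Pure DP:} Our bounds leave a gap between $1/(\rho^2\eps)$ and
$\tO(1/(\rho^3\eps))$ when $\delta=0$.
\item \textbf{Sparse Disjunctions:} A disjunction of $k$ attributes has margin
$\Omega(1/k)$ once a constant attribute is added, so we learn it with
$\tO(k^2/\eps)$ mistakes. The unnormalized Winnow needs only $O(k\log d)$. Can an
efficient private learner achieve $\tO(k/\eps)$?
\item \textbf{Logarithmic Factors:} Some dependence on $T$ is unavoidable in
private online learning \citep{CLNSS24,San26}. We do not know the optimal joint
dependence on $d$, $T$ and $\delta$.
\end{itemize}

\appendix

\section{Missing Proofs from Section~\ref{sec:main}}\label{app:privacy}

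\subsection{Sensitivity of the Difference Sketch}

For $a\in\Delta_d$ and $\xi\in\R^d$, let $a^\xi$ be the distribution proportional
to $a(j)e^{\xi(j)}$. Thus $w(\theta+\xi)=w(\theta)^\xi$.

\begin{lemma}[Sensitivity]\label{lem:sensitivity}
Let $\eta\le\alpha/100$, $\|\xi\|_\infty\le2\eta$ and $\kappa\in[\alpha,2]$. Let
$\nu,q$ and $\nu',q'$ be the quantities of Definition~\ref{def:sketch} for
$(a,b,\kappa)$ and $(a',b',\kappa)$.
\begin{enumerate}
\item[(a)] If $a'=a^\xi$ and $b'=b^\xi$, then
$\big|\ln\frac{\nu'+\alpha}{\nu+\alpha}\big|\le16\eta$, and
$|\ln(q'/q)|\le60\eta$ everywhere.
\item[(b)] If $a'=a$ and $b'=b^\xi$, then
$\big|\ln\frac{\nu'+\alpha}{\nu+\alpha}\big|\le10\eta/\alpha$, and
$|\ln(q'/q)|\le78\eta/\kappa$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
We use four elementary facts.
\begin{itemize}
\item Since $e^{4\eta}-1\le5\eta$, we have $|b^\xi(j)-b(j)|\le5\eta\,b(j)$.
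\item As a function of $\nu$, $\varphi$ is $\frac12$-Lipschitz. Moreover
$\varphi\ge\nu/2$ and $\varphi\ge\kappa/2$.
\item If $|u'-u|\le\chi u$ everywhere and $\chi\le1/2$, then
$|\ln(q'/q)|\le\ln\frac{1+\chi}{1-\chi}\le3\chi$.
\item If $|z|\le1/2$, then $|\ln(1+z)|\le2|z|$.
\end{itemize}

\paragraph{Proof of (a).}
Let $Z_a=\sum_ja(j)e^{\xi(j)}$ and $Z_b=\sum_jb(j)e^{\xi(j)}$. Then
\[
\mu'(j)=r_j\big(\mu(j)+\zeta\,b(j)\big),\qquad\text{where }
r_j:=\frac{e^{\xi(j)}}{Z_a},\quad\zeta:=\frac{Z_a-Z_b}{Z_b}.
\]
We have $0<r_j\le e^{4\eta}$ and $|r_j-1|\le5\eta$. The entries of $\mu$ sum to
zero, so
\[
|Z_a-Z_b|=\Big|\sum_j\mu(j)(e^{\xi(j)}-1)\Big|\le(e^{2\eta}-1)\nu.
\]
Hence $r_j|\zeta|\le e^{6\eta}(e^{2\eta}-1)\nu\le3\eta\nu$. The map $(\cdot)_+$ is
positively homogeneous and $1$-Lipschitz, so
\begin{align*}
|\mu'(j)-\mu(j)|&\le5\eta|\mu(j)|+3\eta\nu\,b(j),\\
|(\sigma\mu'(j))_+-(\sigma\mu(j))_+|&\le5\eta(\sigma\mu(j))_++3\eta\nu\,b(j).
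\end{align*}
Summing the first inequality over $j$ gives $|\nu'-\nu|\le8\eta\nu$, which proves
the first claim. It also gives $|\varphi'-\varphi|\le4\eta\nu\le8\eta\varphi$, and
so
\[
|\varphi'b'(j)-\varphi b(j)|\le\big((1+8\eta)(1+5\eta)-1\big)\varphi b(j)\le14\eta\varphi b(j).
\]
Since $3\eta\nu\le6\eta\varphi$, we conclude that $|u'-u|\le20\eta u$. The second
claim follows.

\paragraph{Proof of (b).}
Now $|\mu'(j)-\mu(j)|\le5\eta b(j)$. So $|\nu'-\nu|\le5\eta$, which proves the
first claim. Put $\bar\eta=\eta/\kappa\le1/100$. Then
$|\varphi'-\varphi|\le5\eta/2\le5\bar\eta\varphi$, and $5\eta\le10\bar\eta$ because
$\kappa\le2$. Hence
\[
|\varphi'b'(j)-\varphi b(j)|\le\big((1+5\bar\eta)(1+10\bar\eta)-1\big)\varphi b(j)\le16\bar\eta\varphi b(j).
\]
Also $|(\sigma\mu'(j))_+-(\sigma\mu(j))_+|\le5\eta b(j)\le10\bar\eta\varphi b(j)$.
Thus $|u'-u|\le26\bar\eta u$, and the second claim follows.
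\end{proof}

\subsection{Privacy and Efficiency}

\begin{lemma}[Privacy]\label{lem:privacy}
There is an absolute constant $c\in(0,1/100]$ such that Algorithm~\ref{alg:main}
is $(\eps,\delta)$-DP when
\begin{equation}\label{eq:choice}
\eta=\frac{c\,\eps\alpha}{L\Lambda\sqrt{Q\ln(1/\delta)}}\quad(\delta>0),
\qquad\text{or}\qquad
\eta=\frac{c\,\eps\alpha^2}{L^2\Lambda Q}\quad(\delta=0).
\end{equation}
\end{lemma}

\begin{proof}
Both choices satisfy \eqref{eq:eta}. By averaging, we may assume that the
adversary is deterministic. Let the \emph{transcript} consist of the end time of
each batch, the values $\omega_k$, and the individual samples drawn by the
sketches, in the order in which they are produced. The transcript determines the
$\kappa_k$, the phases and the hypotheses. So it suffices to prove privacy of the
transcript. We call each $\omega_k$ and each sample a \emph{release}.

Fix a transcript and compare its density in the worlds $b=0$ and $b=1$. The
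hypotheses are the same in both worlds, so the adversary acts in the same way.
Therefore $(x_t,c_t)$ is the same in both worlds for every $t\ne t^*$. The density
is a product of conditional densities, one for each end time and one for each
release.

\paragraph{End times.}
Given the earlier transcript, the probability that a batch ends at the recorded
time, or is still running at time $T$, depends only on the running sums fed to
its timer up to that time. If the batch does not contain $t^*$, these sums agree
in the two worlds. If it does, they differ by at most $1$. By
Lemma~\ref{lem:timer}, the end times contribute at most $\eps/2$ in total to the
log-likelihood ratio.

\paragraph{Releases.}
Suppose that $t^*$ lies in batch $i^*$ of its phase. The vector $g_{i^*}$ differs
between the worlds by at most $2\eta$ in $\ell_\infty$ norm, and all other gain
vectors agree. So the releases in other phases, and those with index $k<i^*$ in
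this phase, have the same conditional law in both worlds. For $k\ge i^*$, exactly
one interval on the chain of $k$ contains $i^*$. Hence $\theta_k$ differs between
the worlds by a vector $\xi$ with $\|\xi\|_\infty\le2\eta$. There are two cases.
\begin{itemize}
\item If $i^*\le k^-$, then $\theta_k-\theta_{k^-}$ agrees in the two worlds, so
$\theta_{k^-}$ differs by the same $\xi$. By Lemma~\ref{lem:sensitivity}(a), the
log-likelihood ratio has magnitude at most $16\eta\Lambda/\ln2\le24\eta\Lambda$
for $\omega_k$, and at most $60\eta$ for each sample.
\item If $i^*\in I_k$, then $\theta_{k^-}$ agrees in the two worlds. By
Lemma~\ref{lem:sensitivity}(b), the corresponding bounds are $15\eta\Lambda/\alpha$
and $78\eta/\kappa_k$. This case occurs for at most $L$ values of $k$.
\end{itemize}
Let $Z_r$ be the log-likelihood ratio of the $r$th release, and let $\eps_r$ be
the bound on $|Z_r|$ just obtained, or $0$ if the two laws agree. The number
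$\eps_r$ is determined by the transcript before that release.

By \eqref{eq:K}, the phase has at most $K\le2Q/\alpha^2$ values $\omega_k$. Sketch
$k$ has at most $2m\kappa_k^2$ samples, so by line~\ref{line:budget} the phase has
at most $2mQ$ samples. Using $\kappa_k\le2$ and $L\le Q$, every transcript
satisfies
\begin{align*}
\sum_r\eps_r&=O\big(\eta(K\Lambda+L\Lambda/\alpha+mQ+Lm)\big)=O\big(\eta L^2\Lambda Q/\alpha^2\big),\\
\sum_r\eps_r^2&=O\big(\eta^2(K\Lambda^2+L\Lambda^2/\alpha^2+mQ+Lm)\big)=O\big(\eta^2L^2\Lambda^2Q/\alpha^2\big).
\end{align*}
These bounds do not rely on the accuracy of any estimate.

\paragraph{Composition.}
If $\delta=0$ and $c$ is small enough, then $\sum_r\eps_r\le\eps/2$. The total
log-likelihood ratio is then always at most $\eps$.

If $\delta>0$ and $c$ is small enough, then
$\sum_r\eps_r^2\le V:=\eps^2/(32\ln(1/\delta))$. By Lemma~\ref{lem:zcdp}, for every
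$\lambda>0$ the process
\[
\exp\Big(\lambda\sum_{r\le n}Z_r-\frac{\lambda(1+\lambda)}2\sum_{r\le n}\eps_r^2\Big)
\]
is a supermartingale in world $0$. Markov's inequality with $\lambda=\eps/(4V)$
gives
\[
\Pr\Big[\sum_rZ_r>\frac V2+\frac\eps4\Big]\le\exp\Big(-\frac{\eps^2}{32V}\Big)=\delta.
\]
Since $V/2\le\eps/4$, the total log-likelihood ratio exceeds $\eps$ with
probability at most $\delta$ in world $0$. This implies $(\eps,\delta)$-DP.
\end{proof}

\begin{lemma}[Efficiency]\label{lem:efficiency}
Algorithm~\ref{alg:main} can be run in $O(d+m\log d)$ time per round and $O(dL)$
space.
\end{lemma}

\begin{proof}
During batch $k$, store $\theta_i$, $\hw_i$ and $g_1+\dots+g_i$ for each $i$ on
the chain of $k-1$. This chain contains $k^-$, so the stored values give
$\theta_k$, $w_k$ and $q$ in $O(d)$ time. A sketch has $O(m)$ samples, each drawn
by binary search in $O(\log d)$ time. The remaining work in a round takes $O(d)$
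time.
\end{proof}

\subsection{Putting Things Together: Proof of Theorem~\ref{thm:main}}\label{app:together}

Run Algorithm~\ref{alg:main} in the doubled dimension, with $\eta$ as in
\eqref{eq:choice}. Lemmas~\ref{lem:privacy} and~\ref{lem:efficiency} give privacy
and efficiency. Lemma~\ref{lem:utility} gives $(3\alpha,B)$-regret with
$B=2\ln d/\eta$. Substituting \eqref{eq:choice} and $Q=256L\ln d$ yields the two
stated bounds. \qed

\section{Lower Bound: Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We build a set of points that is shattered with margin $\rho$, and then apply
group privacy. Both steps are standard. See \citet{San26} for lower bounds in
terms of the Littlestone dimension that also grow with $T$.

\paragraph{A Shattered Set.}
Let $n=\lfloor1/(3\rho^2)\rfloor\ge1/(6\rho^2)$. By \citet{ABI86}, there is a
multiset $\Omega\subseteq\{\pm1\}^n$ of size at most $8n^2\le\rho^{-4}\le d^{4/5}$
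such that a uniform $z\in\Omega$ has unbiased, $4$-wise independent coordinates.
For $p\in\R^n$ we have $\E\ip pz^2=\|p\|_2^2$ and $\E\ip pz^4\le3\|p\|_2^4$. So by
H\"older's inequality,
\begin{equation}\label{eq:khintchine}
\E|\ip pz|\ge\|p\|_2/\sqrt3\ge\|p\|_1/\sqrt{3n}\ge\rho\|p\|_1.
\end{equation}
Let $b=\lfloor\log_2(d/|\Omega|)\rfloor\ge(\log_2d)/10$. Index $|\Omega|2^b\le d$
of the attributes by pairs $(z,\sigma)\in\Omega\times\{\pm1\}^b$. For
$(i,r)\in[n]\times[b]$, let the point $x^{i,r}$ have value $z_i\sigma_r$ at
attribute $(z,\sigma)$, and value $1$ at any remaining attributes.

Fix labels $y_{i,r}\in\{\pm1\}$ and a distribution $p$ on $[n]\times[b]$. By
\eqref{eq:khintchine},
\[
\max_{(z,\sigma)}\sum_{i,r}p_{i,r}y_{i,r}z_i\sigma_r
=\max_z\sum_r\Big|\sum_ip_{i,r}y_{i,r}z_i\Big|
\ge\sum_r\E\Big|\sum_ip_{i,r}y_{i,r}z_i\Big|\ge\rho.
\]
By the minimax theorem, some $v\in\Delta_d$ has $y_{i,r}\ip v{x^{i,r}}\ge\rho$ for
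all $(i,r)$. Thus every labeling of these $nb=\Omega(\log d/\rho^2)$ points has
margin $\rho$.

\paragraph{The Stream.}
Label the points independently and uniformly. Present them in a fixed order,
repeating each labeled point $\lceil1/\eps\rceil$ times. Truncate the stream at
length $T$, or extend it to that length by repeating the last example.

Consider the round that presents copy $j+1$ of a point, so that $j<1/\eps$.
Condition on the labels of the earlier points. Let $p_+$ and $p_-$ be the
probabilities that the learner predicts $+1$ on the current point when its label
is $+1$ and $-1$, respectively. The two histories differ in $j$ records. By group
privacy,
\[
p_+\le e^{j\eps}p_-+je^{j\eps}\delta\le e\,(p_-+1/10).
\]
The probability of a mistake in this round is therefore at least
\[
\frac{1-p_++p_-}2\ge\frac{1-p_++p_+/e-1/10}2\ge\frac{1/e-1/10}2>\frac18.
\]
So the expected number of mistakes is at least
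$\frac18\min\{T,nb\lceil1/\eps\rceil\}$. Some fixed labeling attains this
expectation. \qed

\end{document}
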